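# Necklaces and wires: short proofs for the complexity of upward 1-planarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini et al. proved that testing upward 1-planarity is NP-complete in three restricted settings. We give a short reduction from bin packing that treats the three settings at once and extends to upward $k$-planarity for every fixed $k$. We also give a short proof of their companion theorem, a linear-time test of upward outer-1-planarity for single-source DAGs.

## 1. Introduction

A drawing of a directed acyclic graph (DAG) is *upward* if the $y$-coordinate strictly increases along every edge. A *crossing* is a common point of two edges other than a common end. A drawing is *$k$-planar* if every edge is crossed at most $k$ times, and *outer* if every vertex is incident to the outer face. Its *rotation system* lists the cyclic order of the edges at each vertex. A rotation system is *bimodal* if the incoming edges are consecutive at each vertex, as they are in every upward drawing. A graph is *series-parallel* if it is a spanning subgraph of a 2-tree.

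Our main subject is the hardness theorem of *The Price of Upwardness*.

**Theorem 1** (Angelini et al. [1, Theorem 6 and Corollary 3]). *Testing upward 1-planarity is NP-complete in each of the following cases.*

1. *A bimodal rotation system is prescribed, and the DAG is series-parallel with one source and one sink.*
2. *The DAG has one source and one sink, and arises from $K_4$ by replacing edges with series-parallel graphs. This holds both with and without a prescribed rotation system.*
3. *No rotation system is prescribed, and the DAG is series-parallel with one source and two sinks.*

We also reprove the algorithmic theorem of that paper. Its combinatorial bounds are separate results and are not treated here.

**Theorem 2** ([1, Theorem 7]). *Upward outer-1-planarity of single-source DAGs can be tested in linear time.*

### Previous proofs

The proofs in [1] are the only ones I know of.

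For Theorem 1, they reduce from 3-Partition, using chains of "gates" of two sizes. A global count shows that each of several long paths meets exactly three cheap gates, and a second count shows that the sums are exact. Each of the three cases then has its own argument that the paths must cross the chains.

For Theorem 2, they build on the structure theory of Auer et al. [2], who gave a linear-time test for undirected graphs, as did Hong et al. [9]. The proof uses five conditions on embeddings of SPQR skeletons, an extended tree with directed virtual edges, and a local-to-global argument for acyclicity. It ends by solving maximum independent set in a graph of treewidth at most 36.

### What is new

**Theorem 1** is proved in Section 2. Each item becomes a *necklace* that has one fewer cheap crossing place than there are bins. The pigeonhole principle then assigns the item to a bin, so no gates or global counts are needed. The reduction works in any DAG that needs exactly one crossing, so one forcing argument serves all three cases. The only result cited is the hardness of bin packing. A small change gives Theorem 1 for every fixed $k\ge1$, which is not proved in [1].

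**Theorem 2** is proved in Section 3, independently of Section 2. The proof is one Boolean recurrence, in which acyclicity costs one bit: which of two poles is lower. It uses no results about outer-1-planar graphs or treewidth.

Several ideas are borrowed.

- Forcing two families of paths to cross by means of thick barriers is from [1]. The three small DAGs below are variants of obstructions used there.
- Encoding sizes by parallel paths and capacities by path lengths goes back to Grigoriev and Bodlaender [7]. Gima, Kobayashi and Okada [6] use it with bin packing.
- Lemma 5 and the reduction to blocks are from [1], and are reproved here.
- Kobayashi, Okada and Wolff [11] use dynamic programming to recognize undirected outer $k$-planar graphs in polynomial time.

## 2. Proof of Theorem 1

### 2.1 Three frames

We define three DAGs, called *frames*, each with an upward drawing. Put vertex $i$ at $(0,i)$, draw the path straight, and draw the chords as semicircles directed upward.

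| Frame | Path | Left chords $e,f$ | On the right |
|---|---|---|---|
| $F_1$ | $1\to2\to3\to4$ | $13,\ 24$ | nothing |
| $F_2$ | $1\to2\to\dots\to6$ | $14,\ 36$ | the chord $25$ |
| $F_3$ | $1\to2\to\dots\to5$ | $14,\ 35$ | vertices $3'$ at $(1,3)$ and $5'$ at $(1,5)$, with straight edges $23',\,3'4,\,45',\,3'5'$ |

Each drawing has exactly one crossing, between $e$ and $f$.

**Lemma 3.** *Every upward drawing of $F_2$ or $F_3$ has a crossing. So does every upward drawing of $F_1$ with the rotation system above.*

*Proof.* Suppose there is no crossing, and let $P$ be the path in the table. A *detour* is a directed path that shares only its two ends with $P$. It stays on one side of $P$.

Two disjoint detours whose ends alternate along $P$ lie on opposite sides. Otherwise each would be the one nearer to $P$ at some height, and they would meet in between.

In $F_1$, the rotations at $2$ and $3$ put both chords on the left, a contradiction. In $F_2$, the three chords alternate pairwise, but there are only two sides.

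In $F_3$, reflect the drawing so that $14$ passes to the left of $2$. Exchanging $(3,5)$ with $(3',5')$ if necessary, assume that $23'4$ runs to the right of $234$. Then $35$ alternates with a detour on each side of $P$, a contradiction. ∎

### 2.2 The reduction

In **Bin Packing** we are given positive integers $a_1,\dots,a_n,b,W$. We ask whether items of sizes $a_1,\dots,a_n$ fit into $b$ bins of capacity $W$. This is NP-complete even when all numbers are written in unary [5, problem SR1].

- A *$w$-bundle* consists of $w$ parallel directed paths of length two, its *strands*.
- The *necklace* of item $i$ is a directed path with $2b-1$ edges in which each odd-numbered edge is replaced by an $(a_i+1)$-bundle. These $b$ bundles are its *beads*. The remaining $b-1$ edges are its *links*. For $b=3$ it looks like ◇—◇—◇.
- A *wire* is a directed path with $n+W$ edges.

Take a frame $F$. Replace $e$ by the $n$ necklaces in parallel, and replace $f$ by $b$ wires in parallel, one per bin. Let $m$ be the total number of edges in necklaces and wires. Replace every other edge of $F$ by a $D$-bundle, called a *barrier*, where $D=m+2|E(F)|$. The result is a simple DAG $G$ of polynomial size.

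Thus $G$ arises from $F$ by copying and subdividing edges. Perform these operations in the drawing of $F$, with copies side by side in a fixed order. This gives an upward drawing of $G$. Its rotation system $\rho$ does not depend on where the subdivision vertices are placed. When $F=F_1$, we prescribe $\rho$.

**Lemma 4.** *If the items fit, then $G$ has an upward 1-planar drawing with rotation system $\rho$. Conversely, if $G$ has an upward 1-planar drawing (with rotation system $\rho$ when $F=F_1$), then the items fit.*

*Proof.* **From a packing to a drawing.** In the drawing of $F$, make $n$ side-by-side copies of $e$, one per item, and $b$ copies of $f$, one per bin. Each item curve crosses each bin curve once. Draw the barriers without crossings.

Suppose the curve of item $i$ meets the curve of its own bin at its $j$th crossing. Subdivide it into $2b-1$ edges so that this crossing lies on edge $2j-1$ and each even-numbered edge carries one of the other $b-1$ crossings. Thicken the odd-numbered edges into beads. Every necklace edge is now crossed at most once.

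The curve of a bin holding the item set $I$ has $n+\sum_{i\in I}a_i\le n+W$ crossings. Subdivide it into a wire with at most one crossing per edge.

**From a drawing to a packing.** Go through the barriers in turn. From each, choose a strand that crosses no necklace, no wire and no strand chosen earlier. This is possible because those have fewer than $D$ edges in total, each crossed at most once.

Let $\alpha$ be any directed path through a necklace, and let $\beta$ be any wire. Together with the chosen strands, they form an upward drawing of $F$, with the original rotation system when $F=F_1$. By Lemma 3 this drawing has a crossing. An upward path cannot cross itself, so $\alpha$ crosses $\beta$. Hence

> every wire crosses every path through every necklace.

Necklace $i$ has only $b-1$ links, so one of the $b$ wires crosses none of them. That wire crosses all $a_i+1$ strands of some bead, since otherwise a path through the necklace would avoid it. Put item $i$ into that wire's bin.

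A wire that receives the item set $I$ crosses every necklace, and crosses necklace $i\in I$ at least $a_i+1$ times. It has $n+W$ edges, so $n+\sum_{i\in I}a_i\le n+W$. ∎

### 2.3 Conclusion of the proof

Copying and subdividing edges preserves the sources, the sinks and the property of being series-parallel. So Lemma 4 gives NP-hardness in all three cases:

1. $F_1$ is a 2-tree with one source and one sink.
2. $F_2$ has one source and one sink, and is a subdivision of the $K_4$ on $\{2,3,4,5\}$. Lemma 4 applies whether or not $\rho$ is prescribed.
3. $F_3$ has one source and two sinks, and adding the edge $24$ makes it a 2-tree.

For membership in NP, take an upward $k$-planar drawing with $k$ fixed. Draw a horizontal line through every vertex and crossing, and one more line between any two consecutive ones. Move the $i$th point at which the $j$th line meets the drawing to $(i,j)$, and join consecutive points of each edge by segments. All left-to-right orders are preserved, and hence so are the crossings and rotations. This polygonal drawing is a certificate of polynomial size. ∎

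### 2.4 Extension to every fixed $k$

*Theorem 1 holds for upward $k$-planarity, for every fixed $k\ge 1$.*

*Proof.* We may assume $n>k$. Put $q=\lceil n/k\rceil$. Give the beads of item $i$ exactly $ka_i+1$ strands, and give the wires $q+W$ edges. Between consecutive wires insert $k-1$ *dummy* wires with $q$ edges each. Take $D=k(m+2|E(F)|)$, where $m$ also counts the dummies.

Given a packing, draw as before, sending $k$ wires through each link. A dummy gets $n\le kq$ crossings. Any other wire gets at most $n+kW\le k(q+W)$.

Conversely, every wire again crosses every path through every necklace. One of the $k(b-1)+1$ wires avoids the links of necklace $i$, and so crosses it at least $ka_i+1$ times. Assign $i$ to this wire, which is not a dummy because $kq<n+k$. The set $I$ assigned to a wire satisfies
$$n+k\sum_{i\in I}a_i\le k(q+W)<n+k(W+1),$$
so $\sum_{i\in I}a_i\le W$. ∎

## 3. Proof of Theorem 2

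### 3.1 Circular layouts

A *layout* puts the vertices on a circle and draws the edges as chords. It is *valid* if every edge is crossed at most once and the vertices and crossings can be given real *heights* that strictly increase along every edge. Heights can always be made distinct. Validity depends only on the set of crossing pairs, and is preserved when that set shrinks.

We use the theorem of Di Battista and Tamassia [3]: *a planar DAG with one source $s$, one sink $t$ and the edge $st$ has a crossing-free upward drawing.*

**Lemma 5.** *A single-source DAG is upward outer-1-planar if and only if it has a valid layout.*

*Proof.* Given a drawing, join a point of the outer face to all vertices by otherwise disjoint arcs in that face. Order the vertices cyclically as the arcs leave the point. By the Jordan curve theorem, edges with alternating ends cross in the drawing. So this order gives a valid layout, with $y$-coordinates as heights.

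Given a valid layout, turn the crossings into vertices. Add a vertex $t$ outside the circle, with an edge from every original vertex to $t$. The cited theorem gives a crossing-free upward drawing, in which $t$ is topmost. Deleting $t$ leaves all original vertices on the outer face. Now turn the crossing vertices back into crossings. ∎

Two valid layouts can be *glued* if they share just one vertex. They can also be glued if they share just two vertices that are consecutive in both and have the same height order in both. To glue, insert one layout into a gap of the other and adjust its heights by an increasing affine map.

In particular, a DAG has a valid layout if and only if all its blocks do. It therefore suffices to decide in linear time whether a 2-connected DAG $G$ has a valid layout. From now on, edges are named without regard to direction.

A *piece* is a subgraph $H$ with two distinguished vertices, its *poles*, such that no other vertex of $H$ meets an edge outside $H$. The other vertices are *inner*. A piece is *empty* if it consists of its poles alone. We write $L\cdot R$ and $L\parallel R$ for series and parallel composition.

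**Untwisting.** Suppose two edges cross in a valid layout of a 2-connected DAG. Their ends cut the circle into four arcs. No other edge crosses either of them, so the remaining edges form four pieces, one on each arc. Call these the *sides* of the crossing.

Two adjacent sides cannot both be empty, because every degree is at least two. If two opposite sides are empty, reversing one of the other two arcs removes the crossing and affects no other. An edge joining consecutive vertices still does so afterwards. Hence we may assume that *every crossing has at most one empty side*.

### 3.2 The recurrence

Fix an edge $xy$ of $G$, and let $H_0=G-xy$, with poles $x,y$. We use the standard SPQR decomposition [4]. Every nonempty piece is, in a unique way, one of the following:

- a single edge;
- a series composition of at least two non-series pieces, its *factors*;
- a parallel composition of at least two non-parallel pieces, its *branches*;
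- *rigid*, that is, obtained from a simple 3-connected graph by deleting the edge between the poles and replacing the other edges by nonempty pieces.

Decomposing $H_0$ recursively gives a tree of linear size, computable in linear time [8, 10]. We count a non-series piece as having one factor.

*Orient* a piece by declaring one pole to be the lower one. An oriented piece is *good* if it has a valid layout in which the poles are consecutive and the lower pole has the smaller height. Empty pieces are good. A piece with an edge between its poles is good if and only if that edge leaves the lower pole and the rest of the piece is good.

For any other piece $H$, with poles $u,v$ (either may be lower), we consider two kinds of *split* into *parts*.

- A *series split* is $H=L\cdot R$, with $L$ and $R$ nonempty.
- A *cross split* divides $H$ into two edges $uz,wv$ and three otherwise disjoint pieces $L,M,R$ with poles $(u,w),(w,z),(z,v)$. The two edges are to cross.

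A split *works* if the poles of its parts, and its crossing if it has one, can be given distinct heights with three properties: they respect the orientation of $H$, they increase along the crossing edges, and they orient every part so that it is good. At most five points are involved, so this takes constant time to check once the parts have been evaluated.

**Lemma 6.** *A nonempty oriented piece $H$ with no edge between its poles $u,v$ is good if and only if one of the following splits works.*

- **(a)** *A series split in which $L$ consists of the first one or two factors, counted from $u$.*
- **(b)** *A cross split with no empty part. Here $H$ is rigid and comes from $K_4$.*
- **(c)** *A cross split with exactly one empty part. Here $H$ is one of*
$$(L\cdot wv)\parallel(uz\cdot R),\qquad uz\cdot\big((M\cdot wv)\parallel R\big),\qquad \big(L\parallel(uz\cdot M)\big)\cdot wv .$$

*Proof.* If a split works, gluing the layouts of its parts shows that $H$ is good.

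Conversely, take a layout showing that $H$ is good. Temporarily add an edge from the lower pole to the upper one, which makes the graph 2-connected, and untwist. Read the layout of $H$ as a linear order from $u$ to $v$. Call an inner vertex *free* if no edge of $H$ passes over it.

Suppose no vertex is free. Let $uz$ be the longest edge at $u$. Then $z$ is inner, so some edge $ww'$ passes over it. By the choice of $z$ we have $u<w<z<w'$, so $ww'$ crosses $uz$.

If $w'$ were inner, some edge $pq$ with $p<w'<q$ would pass over it, and again $p\ne u$. This edge would cross $uz$ if $p<z$, and $ww'$ otherwise. Both are already crossed, so $w'=v$. The sides of this crossing give a working split of type (b) or (c). In all these forms, $H$ has at most two factors.

Now suppose some vertex is free. The first free vertex gives a working series split $L\cdot R$ in which $L$ has no free vertex. Either $L$ has an edge between its poles and so has one factor, or the preceding argument applies to $L$ and it has at most two. This is type (a). ∎

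It remains to put back the edge $xy$. It is either uncrossed or crossed. By untwisting and gluing, $G$ has a valid layout if and only if one of the following holds.

- **(d)** $H_0=L\parallel R$, where both parts are good when oriented like the edge $xy$. One part may be empty.
- **(e)** $G$ consists of $xy$, an edge $wz$ that is to cross it, and four sides of which at most one is empty, and this split works in the same sense as above.

In (e), if no side is empty, then $H_0$ is rigid and comes from $K_4$. Otherwise $H_0$ has the form $L\cdot((zw\cdot M)\parallel R)$ or its mirror image.

### 3.3 Running time

Evaluate (d) and (e) by recursion, storing all answers. Each call is to a piece with fewer edges, except that (d) may call $H_0$ itself. Fix a direction for each series node of the tree, and always apply (a) in that direction.

By Lemma 6, a good piece has at most two branches other than an edge between its poles. We therefore reject at once any piece with more than three branches. We also skip any split that divides a parallel piece with more than four branches, since one of its parts cannot be good.

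By the forms in (a)–(e), every nonempty piece that the recursion meets is one of the following:

1. a node of the tree;
2. a union of branches of a parallel node that has at most four branches;
3. a run of consecutive factors of a series node that has length two, or ends at the last or second-last factor.

There are linearly many such pieces, and each has two orientations. Each has a bounded number of splits of the listed forms. These can be read off the tree in constant time, since we inspect only rigid nodes coming from $K_4$, parallel nodes with at most four branches, and the ends of runs. The total time is linear. With Lemma 5, this proves Theorem 2. ∎
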